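# Linear-zigzag transition of the multi-mode dipolar Bose-Hubbard model in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard-core dipolar bosons in a wave guide with an optical lattice, keeping all transverse modes and the full range of the interaction. We prove that at unit filling the infinite chain has a gapped linear phase and a zigzag phase with long-range order, and we locate the transition. For a small effective Planck constant $g$, the squared critical trap frequency lies below its classical value by $\gamma g\ln(1/g)+O(g\ln\ln(1/g))$. The constant $\gamma$ is explicit for any vertical confinement and is about 17.43 for point dipoles. We also obtain the zigzag amplitude. The bound on the linear side holds at every filling and hopping amplitude, and gives a strictly positive shift for every $g$. Finally, we show that the customary local basis loses its fast convergence as $g\to0$, and we give a basis that needs only $O(\ln(1/g))$ orbitals.

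## I. Introduction

A chain of repelling particles buckles into a zigzag when its transverse confinement is relaxed. For an incompressible chain the classical transition is continuous [1], and the quantum transition has been mapped to a $\varphi^4$ theory [2]. Polar molecules are natural candidates for the quantum regime, since their zero-point motion is large [3,4]. Without a lattice their chain is compressible. The classical transition is then weakly first order [5], and quantum fluctuations turn zigzag order into string order [4].

Cartarius, Minguzzi and Morigi [6] derived a multi-mode Bose-Hubbard model for such molecules in an optical lattice. At the instability they diagonalized it for four and six sites, with four orbitals and nearest-neighbour interactions, and found signs of a transition below the classical frequency. Later studies of the lattice gas reach large sizes but freeze the transverse motion [7,8]. The best results on the transition concern the nearest-neighbour $\varphi^4$ chain. Silvi *et al.* [9] computed its phase diagram numerically, and Podolsky *et al.* [10] predicted a shift of order $\hbar\ln(1/\hbar)$ from a one-loop renormalization group.

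These results are not proofs. Rigorous treatments of $\varphi^4$ fields [11] and of quantum anharmonic crystals [12] use ferromagnetic correlation inequalities or reflection positivity. The dipolar chain fits neither setting, because couplings at even distances frustrate the zigzag and the anharmonic terms connect different sites.

In this work we establish both phases for the hard-core limit of the model of Ref. [6], with no truncation of the modes, of the interaction range, or of the Taylor series. We prove that the logarithmic law predicted in Ref. [10] holds for this microscopic Hamiltonian, and we extend the bound on the linear side to the compressible gas. The proofs draw on the Helffer-Sjöstrand form [13], on the variational method of Ref. [14], and on reflection estimates [15]. The two ingredients we believe to be new are an integration by parts that extracts the fluctuation-induced mass, and a bisection argument that replaces the Peierls argument.

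Section II sets up the model. Section III states and proves the results, and Sec. IV concludes. The Appendices contain the supporting estimates.

## II. The multi-mode model without truncation

### A. Hamiltonian

The molecules have mass $M$ and dipole moment $p$, and the lattice period is $a$. We measure lengths in $a$, energies in $p^2/a^3$, and the trap frequency $\omega\equiv\omega_y$ in $\sqrt{p^2/(Ma^5)}$. As in Ref. [9], the effective Planck constant is
$$g=\hbar\sqrt{a/(Mp^2)},\qquad\text{and we write}\quad \ell=\ln(1/g).$$

Following Ref. [6], the molecules occupy the lowest band along $x$ and a Gaussian state of width $\sigma_z\ge0$ along the polarization axis. We make two further assumptions:

- Double occupancy is forbidden.
- In the interaction, the Wannier density $w^2(x)$ is even and supported in $|x|\le x_0<1/2$, so overlap terms are absent.

The coordinate $y$ stays continuous, which amounts to keeping every transverse mode.

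Place an even number $N$ of particles on a ring of $N_s\ge N$ sites and label them in order, with $x_{j+N}=x_j+N_s$ and $y_{j+N}=y_j$. Configurations that differ by a common shift $N_s$ are identified. Then
$$H=-J^x\sum_j(T_j+T_j^\dagger)+\sum_j\Big(-\frac{g^2}{2}\partial_{y_j}^2+\frac{\omega^2}{2}y_j^2\Big)+\sum_j\sum_{n\ge1}V_{x_{j+n}-x_j}(y_{j+n}-y_j),\tag{1}$$
where $T_j$ moves particle $j$ to the next site if that site is empty. The amplitude $J^x>0$ is arbitrary. The ground state $\psi$, of energy $E_0$, is unique and positive. It is therefore invariant under cyclic relabelling, as bosons require. At unit filling we set $x_j=j$ and the hopping drops out.

The dipolar potential is $-\partial_z^2|\mathbf r|^{-1}$. For $x>0$ we have $|\mathbf r|^{-1}=\int d^2q\,(2\pi q)^{-1}e^{-qx+i(q_yy+q_zz)}$. Averaging over the $x$ and $z$ wave functions gives
$$V_n(y)=\int e^{-qn}\cos(q_yy)\,d\nu,\qquad d\nu=\frac{d^2q}{2\pi q}\,q_z^2\,e^{-q_z^2\sigma_z^2/2}\Big(\int w^2(x)e^{qx}dx\Big)^2 .\tag{2}$$
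The measure $\nu$ is positive. For point dipoles ($\sigma_z=x_0=0$), $V_n(y)=(n^2+y^2)^{-3/2}$.

### B. Staggered form

Let $J_n=-V_n''(0)$ and $\lambda_n=\frac23V_n''''(0)$, and define
$$\omega_c^2=4\sum_{n\ \rm odd}J_n,\qquad s^2=\sum_n(-1)^{n+1}n^2J_n,\qquad \lambda=\sum_{n\ \rm odd}\lambda_n,\qquad \gamma=\frac{3\lambda}{\pi s}.\tag{3}$$
Here $\omega_c$ is the classical critical frequency at unit filling; by (2) it decreases with $\sigma_z$. For point dipoles,
$$\omega_c^2=\tfrac{93}{8}\zeta(5),\qquad s^2=\tfrac94\zeta(3),\qquad \lambda=\tfrac{1905}{64}\zeta(7),\qquad\gamma=\frac{1905\,\zeta(7)}{32\pi\sqrt{\zeta(3)}}\approx17.43 .$$
The control parameter is $\epsilon=\omega_c^2-\omega^2$. The symbols $C,c$ denote positive constants that depend only on $\sigma_z$ and $w$.

Set $\phi_j=(-1)^jy_j$, $d_{j,n}=\phi_j-(-1)^n\phi_{j+n}$, $(\nabla_nf)_j=f_{j+n}-f_j$ and $\nabla=\nabla_1$. At unit filling the potential is, up to a constant,
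$$U=\tfrac12\langle\phi,(K-\epsilon)\phi\rangle+\sum_{j,n}v_n(d_{j,n}),\tag{4}$$
where
$$\langle f,Kf\rangle=\sum_n(-1)^{n+1}J_n|\nabla_nf|^2,\qquad v_n(y)=V_n(y)-V_n(0)+\tfrac12J_ny^2 .$$
At any filling the Hessian in $\phi$ is $K+W-\epsilon$, with
$$\langle f,Wf\rangle=\sum_{j,n}W_{j,n}\big(f_j-(-1)^nf_{j+n}\big)^2,\qquad W_{j,n}=J_n+V''_{x_{j+n}-x_j}(d_{j,n}).$$

Appendix A shows that $K\ge s^2\nabla^*\nabla$, that $J_n\le Cn^{-5}$ and $\lambda_n\le Cn^{-7}$, and that
$$v_n\ge0,\qquad \tfrac1{16}\lambda_ny^4-Cn^{-9}y^6\le v_n(y)\le\tfrac1{16}\lambda_ny^4,\tag{5}$$
$$cn^{-7}\min(d_{j,n}^2,1)\le W_{j,n}\le Cn^{-5},\tag{6}$$
$$W_{j,n}\ge3\lambda_n\min(d_{j,n}^2/4,\,b^2)-Cn^{-7}b^4\qquad(0<b\le c),\tag{7}$$
$$\sum_{j,n}W_{j,n}(f_j^2+f_{j+n}^2)\le C\langle f,(K+W)f\rangle.\tag{8}$$

For fixed odd $n$ we write $\bar f_j=(f_j+f_{j+n})/2$, so that $d_{j,n}=2\bar\phi_j$. For an auxiliary mass $m\le1$, let $\Omega=(K+m^2)^{1/2}$. Let $Z$ be the Gaussian field of covariance $g/(2\Omega)$, and let $\Sigma$ and $\Sigma_n$ be the variances of $Z_j$ and $\bar Z_j$. For $N\ge1/m$,
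$$12\lambda\Sigma=\gamma g\ln(1/m^2)+O(g),\qquad0\le\Sigma-\Sigma_n\le Cgn.\tag{9}$$

## III. Quantum phases in the thermodynamic limit

### A. Observables

Zigzag order is measured by
$$\xi_N=\Big\langle\Big(\frac1N\sum_j\phi_j\Big)^2\Big\rangle .$$
At unit filling this is the structure factor $S_y(\pi/a)$ of Ref. [6], up to the diagonal terms. With vacancies it measures the string order of Ref. [4].

At unit filling, $\Delta_N$ denotes the spectral gap. At other fillings it denotes the lowest excitation energy among states that are odd under $y\to-y$. The $f$-sum rule for $\sum_j\phi_j$ gives
$$\Delta_N\,\xi_N\le g^2/(2N).\tag{10}$$

### B. Phase diagram

**Theorem 1 (linear array).** *For every $g>0$ there is $\epsilon_1(g)>0$ such that, for $0\le\epsilon<\epsilon_1$, every filling, every $J^x$ and all even $N\ge\max(4,g^{-1/2})$,*
$$\Delta_N\ge g\sqrt{\epsilon_1-\epsilon},\qquad \xi_N\le\frac{g}{2N\sqrt{\epsilon_1-\epsilon}} .$$
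*For small $g$ one can take $\epsilon_1=\gamma g(\ell-3\ln\ell)-Cg$.*

For $\epsilon<0$ the potential is convex in $\phi$, and the Brascamp-Lieb inequality [16] gives $\Delta_N\ge g\sqrt{|\epsilon|}$. Theorem 1 concerns the range where convexity is lost.

**Theorem 2 (zigzag array).** *For every $\delta>0$ there are $C_\delta,\epsilon_\delta>0$ with the following property. At unit filling, if $g<1/e$ and $\gamma g\ell+C_\delta g\le\epsilon\le\epsilon_\delta$, then*
$$\limsup_{N\to\infty}\Big|\frac{\sqrt{\xi_N}}{u_0}-1\Big|\le\delta,\qquad u_0^2=\frac{\epsilon-\gamma g\ell}{4\lambda}.$$

In this phase the gap closes, by (10). The two theorems confine the onset $\omega_*$ of zigzag order at unit filling to a window:
$$\boxed{\ -3\gamma g\ln\ell-Cg\ \le\ \omega_c^2-\omega_*^2-\gamma g\ln(1/g)\ \le\ Cg\ }\tag{11}$$
Vacancies and their motion cannot produce order at trap frequencies above this window.

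#### 1. The linear array: proof of Theorem 1

*Reduction to a quadratic form.* Discretize $\mathrm{Tr}\,e^{-\beta H/g}$ with time step $\tau$. At the end we let $\tau\to0$ and then $\beta\to\infty$. The hopping weights are positive, so we may condition on the axial paths. The field $\phi_r$, with $r=(j,t)$, then has a law proportional to $e^{-S/g}$, with expectation $\mathbb E$. The action $S$ is even, and its Hessian is $A+W-\epsilon$. Here $A=K-\partial_t^2$, with $\partial_t^2$ the lattice second difference.

Write $\int_r=\tau\sum_r$, and let $D$ be the gradient in $\phi$ for the corresponding scalar product. For smooth, compactly supported vector fields $f_r(\phi)$, define
$$\|f\|^2=\mathbb E\int_rf_r^2,\qquad Q(f)=g\,\mathbb E\int_r|Df_r|^2+\mathbb E\langle f,(A+W)f\rangle .$$
Let $D^*X=\langle X,DS\rangle-g\,\mathrm{div}X$. Integration by parts gives the standard relations [13]
$$\mathbb E[F\,D^*X]=g\,\mathbb E\langle X,DF\rangle,\qquad \mathbb E(D^*X)^2\le g\big[Q(X)-\epsilon\|X\|^2\big],\tag{12}$$
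with equality in the second when $X$ is a gradient.

Suppose that $Q(f)\ge\epsilon_1\|f\|^2$ for all $f$. Taking $X=DF$ shows that $\mathcal L=D^*D$ obeys $\mathcal L^2\ge(\epsilon_1-\epsilon)\mathcal L$. Hence $\operatorname{Var}F\le g\|DF\|^2/(\epsilon_1-\epsilon)$.

Apply this to $F=\tau\sum_t\varphi(x(t),\phi(t))$, with $\varphi$ odd in $\phi$. The conditional mean vanishes, so the inequality can be averaged over the axial paths. At unit filling there is only one path, and any $\varphi$ of zero mean is allowed. Dividing by $\beta$ and passing to the limit, we get
$$2g\langle\varphi\psi,(H-E_0)^{-1}\varphi\psi\rangle\le\frac{g\langle|\partial_\phi\varphi|^2\rangle}{\epsilon_1-\epsilon}\le\frac{2\langle\varphi\psi,(H-E_0)\varphi\psi\rangle}{g(\epsilon_1-\epsilon)} .$$
The last step drops the nonnegative hopping part of the energy. Such states $\varphi\psi$ are dense in the form domain of the sector considered, so $\Delta_N^2\ge g^2(\epsilon_1-\epsilon)$. The bound on $\xi_N$ follows from (10). It remains to bound $Q$ from below.

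*The fluctuation-induced mass.* Let $G$ be the kernel of $(A+m^2)^{-1}$, and fix an odd $n$. Define
$$\Gamma^r(r')=\tfrac12\big[G(r'-r)+G(r'-r-n)\big],\qquad X^r_{r'}=\Gamma^r(r')f_{r'},$$
where $n$ is a spatial shift. We write $\Sigma$ and $\Sigma_n$ also for $gG(0)$ and $g[G(0)+G(n)]/2$, which converge to the variances in (9). Then
$$\Gamma^r(r)=\Gamma^r(r+n)=\Sigma_n/g,\qquad\langle\Gamma,A\Gamma\rangle\le\Sigma_n/g,\qquad|\Gamma|^2\le C/m^2 .$$
For any space or time shift $T_e$, with $\nabla_e=T_e-1$, expanding the squares gives
$$\int_r|\nabla_eX^r|^2=|\nabla_e\Gamma|^2|f|^2+\langle\Gamma,T_e\Gamma\rangle\,|\nabla_ef|^2 .$$
We use this for the $A$ term of $Q$, together with $\sum n^2J_n<\infty$, and we use (8) for the $W$ term. The result is
$$\int_rQ(X^r)\le\frac{\Sigma_n}{g}\|f\|^2+\frac{C}{m^2}Q(f).\tag{13}$$

Let $\chi(x)$ be $x$ clipped to $[-b,b]$, and let $\chi_r=\chi(\bar\phi_r)$. Expand $\mathbb E(\chi_r\bar f_r-D^*X^r)^2\ge0$ using (12) and $\epsilon\ge0$:
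$$\mathbb E\,\chi_r^2\bar f_r^2\ge2\Sigma_n\,\mathbb E\,\chi_r'\bar f_r^2+2g\,\mathbb E\,\chi_r\langle X^r,D\bar f_r\rangle-gQ(X^r).$$
Now integrate over $r$, and write $Q=Q(f)$. We use (13) and three facts:

- $1-\chi'\le\chi^2/b^2$.
- $\|\bar f\|^2=\|f\|^2-\frac14\|\nabla_nf\|^2\ge\|f\|^2-Cn^2Q$.
- By Cauchy-Schwarz, the middle term is at most $2gb|\Gamma|\,\|f\|\sqrt{Q/g}$ in modulus.

This yields
$$\Big(1+\frac{2\Sigma}{b^2}\Big)\mathbb E\int_r\chi_r^2\bar f_r^2\ \ge\ \Sigma_n\|f\|^2-C\Big(n^2\Sigma+\frac g{m^2}\Big)Q-\frac{C\sqrt g\,b}{m}\|f\|\sqrt Q .\tag{14}$$

*Arbitrary $g$.* Take $n=m=b=1$. By (6), $Q\ge c\,\mathbb E\int_r\chi_r^2\bar f_r^2$. Since $\Sigma_1\ge cg$, Eq. (14) forces $Q\ge\epsilon_1(g)\|f\|^2$ with $\epsilon_1(g)>0$.

*Small $g$.* Take $m^2=g\ell^3$ and $b^2=g\ell^2$. Then $\Sigma/b^2\le C/\ell$, and the last term of (14) is at most $C(g\|f\|^2+Q/\ell)$ in modulus. By (7),
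$$Q\ge\sum_{n\ \rm odd}12\lambda_n\,\mathbb E\int_r\chi_r^2\bar f_r^2-Cb^4\|f\|^2 .$$
Inserting (14) and (9), we obtain $(1+C/\ell)Q\ge(12\lambda\Sigma-Cg)\|f\|^2$. Since $12\lambda\Sigma=\gamma g(\ell-3\ln\ell)+O(g)$, the theorem follows. ∎

#### 2. The zigzag array: proof of Theorem 2

From now on the filling is one. Put
$$m^2=\epsilon-\gamma g\ell=4\lambda u_0^2,\qquad\rho=g/m^2,\qquad\Lambda=\epsilon\ln(1/\epsilon).$$
We write $o(1)$ for a quantity that vanishes as $\epsilon,\rho\to0$, uniformly in large $N$. Since $g\le m^2$, we have $\Lambda\le Cm^2\ln^2(1/m)$. Thus $\Lambda^2=o(1)m^3$ and $\Lambda^3=o(1)m^4$.

Let $L$ be the power of two in $[1/m,2/m)$. For an arc $I$ of the ring, define
$$\Phi_j=\frac1L\sum_{i=j}^{j+L-1}\phi_i,\qquad\Theta_I=\frac1{|I|}\sum_{j\in I}\sin\frac{\pi\Phi_j}{2u_0}.$$
Then $|\Theta_I|\le1$ and $|\partial_\phi\Theta_I|^2\le C/(u_0^2|I|)$.

When $|I|=L$, the function $\Theta_I$ depends on a *cell* of $2L-1$ sites and is symmetric under reflection of that cell. For such arcs, and for $0\le\kappa\le1$, set
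$$B_I=\kappa m^3(1-\Theta_I^2),\qquad\mathcal D_I=\min_\pm\frac1L\sum_{j\in I}(\Phi_j/u_0\mp1)^2 .$$
Note that $1-\Theta_I^2\le C\mathcal D_I$. To *cut* a Hamiltonian means to delete all terms $v_n$ that connect two given halves of the ring.

The following two lemmas are proved in Appendices B and C.

**Lemma 1.** *Let $g\le\epsilon\le c$ and $N\ge4\epsilon^{-1/2}$. Let $H'$ be $H$, or $H-\sum_IB_I$ for a family of disjoint cells, cut or not. In the ground state of $H'$, $\langle|\phi_j|^k\rangle\le C_k\Lambda^{k/2}$ for all $j$ and $k$.*

**Lemma 2.** *For any family of disjoint cells, the ground state of $H-\sum_IB_I$ satisfies*
$$\langle H\rangle-E_0\ge c\,m^3\sum_I\langle\mathcal D_I\rangle-o(1)Nm^4,$$
*with $c$ independent of $\kappa$.*

Taking $\kappa=0$ and using translation invariance gives $\langle\mathcal D_I\rangle=o(1)$ in the ground state of $H$.

Now fix $\kappa>0$ so small that $B_I\le cm^3\mathcal D_I$. Let $E_k$ be the ground-state energy of $H-\sum B_I$ for $k$ adjacent cells. Lemma 2 gives
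$$E_k-E_0\ge-o(1)Nm^4.\tag{15}$$

*A local energy barrier.* We turn the extensive bound (15) into a local one. Consider the reflection $j\to1-j$. After the cut, the halves are coupled only by $-\sum_{i,j=1}^{N/2}\mathcal J_{ij}\phi_i\phi_{1-j}$. By (2), with $\varrho=e^{-q}$,
$$\mathcal J_{ij}=\int\frac{\varrho\,\big[(-\varrho)^{i+j-2}+(-\varrho)^{N-i-j}\big]}{1-\varrho^N}\,q_y^2\,d\nu .$$
This matrix is positive semidefinite. In the path integral the exponential of the coupling is therefore a positive-definite kernel.

Suppose the $k$ cells fit into one half, and let them start at site 1. The Cauchy-Schwarz inequality for this kernel [15] gives $2E_k^{\rm cut}\ge E_{2k}^{\rm cut}+E_0^{\rm cut}$.

The cut removes nonnegative terms, at most $2n$ of them for each $n$. By (5), Lemma 1 and the variational principle,
$$E_k^{\rm cut}\le E_k\le E_k^{\rm cut}+C\Lambda^2 .$$
Hence
$$\frac{E_k-E_0}{k}\ge\frac{E_{2k}-E_0}{2k}-\frac{C\Lambda^2}{k}.$$
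Iterate from $k=1$ until the cells cover more than half of the ring. The errors form a geometric series, and at the last step $N/k\le C/m$. With (15) we find $E_1-E_0\ge-o(1)m^3$, which is the operator inequality
$$H-E_0\ \ge\ m^3\big[\kappa(1-\Theta_I^2)-o(1)\big]\qquad(|I|=L).\tag{16}$$

*Bisection.* Let $e(l,\theta)$ be the infimum of $\langle H\rangle-E_0$ over states supported in $\{|\Theta_I|\le\theta\}$, where $|I|=l$. Suppose that $l'=2l\le N$, or that $l\le l'=N\le2l$. We claim that for $8/l\le\eta\le1$,
$$e(l',\theta)\ge e(l,\theta+\eta)-\frac{Cg^2}{u_0^2\,l\,\eta^3}.\tag{17}$$

To prove this, let $|I'|=l'$. The number $\Theta_{I'}$ is an average of values $\Theta_I$ over arcs $I\subset I'$ of length $l$. If $|\Theta_{I'}|\le\theta$, one of these values is at most $\theta$ and one is at least $-\theta$.

Shifting $I$ by $h$ sites changes $\Theta_I$ by at most $2h/l$. Choose a fixed grid of at most $C/\eta$ such arcs $I_\alpha$, spaced by at most $\eta l/4$. By the intermediate value argument, some $\alpha$ has $|\Theta_{I_\alpha}|\le\theta+\eta/2$.

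Let $h_\alpha$ be a function of $|\Theta_{I_\alpha}|$ that falls linearly from 1 to 0 between $\theta+\eta/2$ and $\theta+\eta$. On the support of the state, $\sum h_\alpha^2\ge1$. The functions $\chi_\alpha=h_\alpha/(\sum h^2)^{1/2}$ therefore satisfy
$$\sum_\alpha\chi_\alpha^2=1,\qquad\sum_\alpha|\partial_\phi\chi_\alpha|^2\le\sum_\alpha|\partial_\phi h_\alpha|^2\le\frac{C}{u_0^2\,l\,\eta^3}.$$
The IMS formula [17], $H=\sum\chi_\alpha H\chi_\alpha-\frac{g^2}2\sum|\partial_\phi\chi_\alpha|^2$, now gives (17).

Fix $0<\delta<1/3$, and apply (17) with $l=2^iL$ and $\eta=\delta\,2^{-i/4}/7$ for $i=0,1,\dots$. The increments $\eta$ sum to less than $\delta$. The energy losses sum to at most $C\delta^{-3}\rho^2m^3$, independently of $N$. By (16), $e(L,1-\delta)\ge(\kappa\delta-o(1))m^3$. Once $\epsilon$ and $\rho$ are small enough, we conclude that
$$e(N,1-2\delta)\ge\tfrac12\kappa\delta m^3.\tag{18}$$

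*Long-range order.* Let $\Theta$ be $\Theta_I$ for the whole ring. Let $h(|\Theta|)$ fall linearly from 1 to 0 between $1-3\delta$ and $1-2\delta$. Applying (18) to the state $h\psi$ gives
$$\tfrac12\kappa\delta m^3\langle h^2\rangle\le\langle h\psi,(H-E_0)h\psi\rangle=\frac{g^2}2\langle|\partial_\phi h|^2\rangle\le\frac{Cg^2}{\delta^2u_0^2N}.$$
Thus $|\Theta|>1-3\delta$ with probability tending to one as $N\to\infty$.

Finally, $|x-\sin(\pi x/2)|\le C\min_\pm|x\mp1|$ and $\sum_j\Phi_j=\sum_j\phi_j$. Therefore
$$\Big\langle\Big(\frac1{Nu_0}\sum_j\phi_j-\Theta\Big)^2\Big\rangle\le C\langle\mathcal D_I\rangle=o(1).$$
It follows that $\limsup_N|\sqrt{\xi_N}/u_0-1|\le3\delta+o(1)$. Renaming $\delta$ completes the proof. ∎

#### 3. The local basis at the instability

References [6,9] expand the transverse motion in eigenstates of an on-site Hamiltonian whose quartic form is
$$H_{\rm loc}=-\tfrac12g^2\partial_y^2-\tfrac12\epsilon y^2+\lambda y^4 .$$
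Reference [6] found that two orbitals hold 99% of the population for RbCs, where $g\approx0.3$. This does not persist for small $g$.

**Corollary.** *At unit filling let $g\le\epsilon\le2\gamma g\ell$, with $g$ small. The following hold uniformly in $N\ge4g^{-1/2}$.*

*(a) For fixed $n_0$, the population of the lowest $n_0$ levels of $H_{\rm loc}$ tends to zero as $g\to0$.*

*(b) The lowest $n_0$ levels of a harmonic oscillator of frequency $1/\ell$ miss at most a fraction $C\ell/n_0$ of the population.*

*Proof.* Lemma 1 gives $\langle y_j^2\rangle\le Cg\ell^2$.

(a) Rescale $y$ by $g^{1/3}$. Since $\epsilon g^{-2/3}\to0$, the first $n_0$ orbitals have densities bounded by $C_{n_0}g^{-1/3}$. Their weight in $|y|\le g^{2/5}$ is then $O(g^{1/15})$. The particle lies outside this interval with probability $O(g^{1/5}\ell^2)$. The triangle inequality gives (a).

(b) Let $p_j=-ig\partial_{y_j}$. The first three moments of $H-E_0$ in the vector $y_j\psi$ are $g^2/2$, $g^2\langle p_j^2\rangle$ and $g^4\langle\partial_j^2U\rangle/2$. Since $\partial_j^2U\le C$, Cauchy-Schwarz gives $\langle p_j^2\rangle\le Cg$. The mean oscillator quantum number is thus at most $\ell\,(\langle p_j^2\rangle+\ell^{-2}\langle y_j^2\rangle)/(2g)\le C\ell$. Markov's inequality gives (b). ∎

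## IV. Conclusions

We have proved that the hard-core multi-mode model has a linear and a zigzag phase in the thermodynamic limit, and have located the transition by Eq. (11). The vertical confinement and the Wannier width enter the leading behaviour only through the coefficients (3). The shift below the classical frequency, which Ref. [6] inferred from small systems, is strictly positive for every $g$.

Several questions remain open. We do not resolve the window in (11), so we do not prove that the transition is unique or of Ising type. The error constants are not evaluated, and the asymptotic formula gives no certified number at $g\approx0.3$. Zigzag order is proved only at unit filling, and finite on-site repulsion and higher axial bands are not covered.

## Appendix A: Bounds on the coefficients

The Wannier factor in (2) lies between 1 and $e^{2qx_0}$. Hence $\int q^ke^{-qn}d\nu\le C_kn^{-3-k}$, which bounds $J_n$ and $\lambda_n$. Summing a geometric series gives the symbol of $K$:
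$$K(k)=\int\frac{\tanh(q/2)\,(1-\cos k)}{\cosh q+\cos k}\,q_y^2\,d\nu .$$
So $K$ increases on $[0,\pi]$ and $K(k)\ge2s^2(1-\cos k)$, with $s>0$. Also $K(k)=s^2k^2+O(|k|^3)$, because $\sum n^3J_n<\infty$. Equation (9) then follows from
$$\Sigma=\frac g{2N}\sum_k\frac1{\sqrt{K(k)+m^2}},\qquad\Sigma-\Sigma_n=\frac g{2N}\sum_k\frac{\sin^2(kn/2)}{\sqrt{K(k)+m^2}} .$$

Taylor bounds on the cosine in (2) give (5). They also give
$$v_n''(y)=\int q_y^2(1-\cos q_yy)e^{-qn}d\nu\le2J_n,\qquad\tfrac34\lambda_ny^2-Cn^{-9}y^4\le v_n''(y)\le\tfrac34\lambda_ny^2 .$$
Restrict the integral to $q\le1/n$ and rescale. This gives $v_n''(y)\ge cn^{-5}F(y/n)$, where
$$F(x)=\int_{q\le1}\frac{q_y^2q_z^2}{q}(1-\cos q_yx)\,d^2q\ge c\min(x^2,1).$$
The same restriction gives $J_n-J_{n+1}\ge cn^{-6}$.

If no vacancy lies between particles $j$ and $j+n$, then $W_{j,n}=v_n''(d_{j,n})$. Otherwise $J_n-J_{n+1}\le W_{j,n}\le2J_n$. This proves (6).

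With a vacancy, (7) is immediate for small $b$. Without one, use the Taylor bound for $|d_{j,n}|\le C_1b$ and (6) for $|d_{j,n}|>C_1b$, where $C_1$ is a large constant.

For (8), we first show that
$$W_{j,n}\le Cn^{-5}\sum_{k=j}^{j+n-1}W_{k,1}.$$
If one of these bonds contains a vacancy or has $|d_{k,1}|\ge1$, the sum is at least $c$ and (6) applies. Otherwise $W_{j,n}\le Cn^{-7}d_{j,n}^2\le Cn^{-6}\sum_kd_{k,1}^2$, and $d_{k,1}^2\le CW_{k,1}$.

For each such $k$,
$$f_j^2+f_{j+n}^2\le C(f_k+f_{k+1})^2+Cn\sum_{i=j}^{j+n-1}(\nabla f)_i^2 .$$
The left side of (8) is therefore at most $C\sum_n\big[n^{-4}\langle f,Wf\rangle+n^{-2}|\nabla f|^2\big]$, which proves (8).

## Appendix B: Proof of Lemma 1

On each uncut nearest-neighbour bond, replace $v_1$ by the even function with second derivative $\max(v_1'',2\epsilon)$. By (6), the second derivative changes only for $|y|\le C\sqrt\epsilon$. The potential of $H'$ thus splits as $U_0+U_1$. The part $U_1$ collects the differences and the terms $-B_I$, and satisfies $|\partial_jU_1|\le C\epsilon^{3/2}$.

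The part $U_0$ is even. Every site belongs to an uncut bond, so $\sum_{\rm uncut}(f_j+f_{j+1})^2\ge|f|^2-|\nabla f|^2$. For small $\epsilon$ this gives $U_0''\ge K/2+\epsilon$. The off-diagonal entries of $U_0''$ at range $n$ are $O(n^{-5})$.

Use the time discretization of Sec. III B 1. Consider two measures: that of $U_0$, and that of $U_0+U_1$ tilted by $e^{h\phi_0/g}$, where $0$ is any fixed space-time point. As in Ref. [18], start their Langevin dynamics in equilibrium and drive both with the same noise. The difference $\varphi$ of the tilted and untilted fields obeys
$$\dot\varphi=-\mathsf A\varphi-DU_1+h\,\mathbb 1_0/\tau,\qquad \mathsf A\ge A/2+\epsilon,$$
where $\mathsf A$ is an average of Hessians of the convex action.

Introduce the weight $\theta_r=(1+\varkappa|j|)^{-1}(1+\varkappa|t|)^{-1}$. For points that differ in one coordinate, $(\theta_r-\theta_{r'})^2\le\varkappa^2|r-r'|^2\theta_r\theta_{r'}$. Therefore
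$$\big|\langle\theta^2\varphi,\mathsf A\varphi\rangle-\langle\theta\varphi,\mathsf A\theta\varphi\rangle\big|=\Big|\tfrac12\int_r\sum_{r'}\mathsf A_{rr'}(\theta_r-\theta_{r'})^2\varphi_r\varphi_{r'}\Big|\le C\varkappa^2|\theta\varphi|^2 .$$

Take $\varkappa=c\sqrt\epsilon$, so that $|\theta|^2\le C/\epsilon$. Let $X^2=\langle\theta\varphi,(A+\epsilon)\theta\varphi\rangle$, and let $G_0\le C\ln(1/\epsilon)$ be the diagonal value of the kernel of $(A+\epsilon)^{-1}$. Then $|\varphi_0|\le\sqrt{G_0}X$ and $|\theta\varphi|\le X/\sqrt\epsilon$. In Langevin time $t'$,
$$\frac12\frac{d}{dt'}|\theta\varphi|^2\le-\frac12X^2+\big(C\sqrt\epsilon+|h|\sqrt{G_0}\big)X .$$
The long-time average of $\mathbb EX^2$ is therefore at most $C(\epsilon+h^2G_0)$.

By the evenness of $U_0$, $\mathbb E\varphi_0$ equals the mean $\langle\phi_0\rangle_h$ of the tilted measure at all times. Hence
$$|\langle\phi_0\rangle_h|\le C\big(\sqrt\Lambda+|h|\ln(1/\epsilon)\big).$$
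Integrating over $h$ from 0 to $\pm g/\sqrt\Lambda$ gives $\ln\langle e^{\pm\phi_0/\sqrt\Lambda}\rangle\le C(1+g/\epsilon)\le C$. This bound passes to the ground state and controls all moments. ∎

## Appendix C: Proof of Lemma 2

*Coupling to the Gaussian field.* Let $\psi'>0$ be the ground state in question. It defines a stationary diffusion [19]
$$d\phi=g\,\partial_\phi\ln\psi'\,dt+\sqrt g\,d\mathsf b$$
with law $\psi'^2$, where $\mathsf b$ is a Brownian motion. Put
$$\mathsf a=g\,\partial_\phi\ln\psi'+\Omega\phi,\qquad u(t)=\int_0^\infty e^{-\Omega t'}\mathsf a(t-t')\,dt' .$$
Then $Z=\phi-u$ is a stationary solution of $dZ=-\Omega Z\,dt+\sqrt g\,d\mathsf b$. It is thus the Gaussian field of Sec. II B.

Let $H_\Omega=-\frac{g^2}2\partial_\phi^2+\frac12|\Omega\phi|^2$. Integration by parts gives $\mathbb E|\mathsf a|^2=2\langle H_\Omega\rangle-g\operatorname{tr}\Omega$. Jensen's inequality in each eigenmode gives $\mathbb E|\Omega u|^2\le\mathbb E|\mathsf a|^2$. We drop the terms $v_n$ with even $n$, and apply (5) and Lemma 1 to the others:
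$$\langle H\rangle\ge\tfrac g2\operatorname{tr}\Omega+\mathbb E\big[\tfrac12|\Omega u|^2+R(Z+u)\big]-CN\Lambda^3.\tag{C1}$$
Here, using $|\phi|^2=|\bar\phi|^2+\frac14|\nabla_n\phi|^2$,
$$R(\phi)=\sum_{n\ \rm odd}\frac{\lambda_n}\lambda\Big[\sum_jP(\bar\phi_j)-\frac{\epsilon+m^2}8|\nabla_n\phi|^2\Big],\qquad P(x)=\lambda x^4-\frac{\epsilon+m^2}2x^2 .$$
Wick ordering with respect to $\Sigma_n$ gives
$$P(\bar Z+\bar u)-P(\bar Z)=\lambda\bar u^4+a_n(\bar u^2+2\bar Z\bar u)+\lambda\sum_{k=1}^3\binom4k{:}\bar Z^k{:}\,\bar u^{4-k}.\tag{C2}$$
By (9) and the definition of $m$,
$$a_n=6\lambda\Sigma_n-\tfrac12(\epsilon+m^2)=-m^2\big[1+O(n\sqrt\rho)\big].$$

*Gaussian estimates.* For $|j|<L$ we have $|\mathbb EZ_0Z_j|\le Cg\ln[2L/(1+|j|)]$. To see this, bound the modes with $|k|\le1/(1+|j|)$ directly, and sum the rest by parts using the monotonicity of $K$.

Let $Y^h_j$ be the average of ${:}\bar Z^k{:}$ over the sites $j,\dots,j+h-1$, with $h\le L$. Its variance is $k!$ times an average of the $k$th power of the covariance. In Fourier space this increases with the spectrum, so $\bar Z$ may be replaced by $Z$. Gaussian polynomials of degree $k$ obey $\|Y\|_p\le(p-1)^{k/2}\|Y\|_2$ for $p\ge2$ [20]. Therefore
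$$\|Y^h_j\|_p\le C\,[g\ln(2L/h)]^{k/2}\qquad(k\le3,\ p\le8).\tag{C3}$$

*The Wick terms.* Fix a small $\delta>0$, and put $f=\bar u^{4-k}$. Since $Y_j^{2h}=(Y^h_j+Y^h_{j+h})/2$,
$$\sum_j{:}\bar Z_j^k{:}\,f_j=\sum_jY_j^Lf_j+\frac12\sum_{h=1,2,4,\dots,L/2}\ \sum_jY_j^h(f_j-f_{j-h}).$$
The first summand satisfies $|Y^L_jf_j|\le\delta\bar u_j^4+C_\delta|Y^L_j|^{4/k}$, and the last term has mean $O(g^2)$.

For the others we use
$$|f_j-f_{j-h}|\le C|\bar u_j-\bar u_{j-h}|^{1/2}(|\bar u_j|+|\bar u_{j-h}|)^{7/2-k}.$$
Apply Young's inequality with $p=8/(2k-1)$ and $\delta_h=\delta\sqrt{h/L}$:
$$|Y^h_j(f_j-f_{j-h})|\le\delta_h\Big[\frac{(\bar u_j-\bar u_{j-h})^2}{h^2}+\bar u_j^4+\bar u_{j-h}^4\Big]+C\delta_h^{1-p}h^{p/2}|Y^h_j|^p .$$
By (C3), the last term has mean at most $C_\delta\,m^4\rho^{kp/2}\sqrt{h/L}\,\ln^{kp/2}(2L/h)$. This is summable over dyadic $h$, and $kp\ge4$. Thus
$$\mathbb E\Big|\sum_j{:}\bar Z_j^k{:}\,\bar u_j^{4-k}\Big|\le C\delta\,\mathbb E\Big[|\nabla u|^2+\sum_j\bar u_j^4\Big]+C_\delta\rho^2Nm^4 .$$

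*The remaining errors.* We have $\mathbb E|\Omega^{-1}Z|^2\le CN\rho$ and $\mathbb E|\nabla_nZ|^2\le CNgn$. Hence
$$|a_n+m^2|\,\bar u_j^2\le\delta\bar u_j^4+C_\delta n^2\rho m^4,$$
$$\mathbb E|a_n\langle\bar Z,\bar u\rangle|\le\delta\,\mathbb E|\Omega u|^2+C_\delta n^2\rho Nm^4,$$
$$\epsilon\,\mathbb E\big||\nabla_n(Z+u)|^2-|\nabla_nZ|^2\big|\le(\delta+\epsilon n^2)\,\mathbb E|\nabla u|^2+C_\delta n^3N\Lambda^3 .$$
All these errors are summable with the weights $\lambda_n\le Cn^{-7}$.

*Lower bound.* Define
$$\mathcal F=\tfrac12\langle u,Ku\rangle+\sum_{n\ \rm odd}\lambda_n\sum_j(\bar u_j^2-u_0^2)^2 .$$
Because $|u|^2\ge|\bar u|^2$, the main terms satisfy
$$\tfrac12|\Omega u|^2+\sum_{n\ \rm odd}\frac{\lambda_n}\lambda\sum_j(\lambda\bar u_j^4-m^2\bar u_j^2)\ge\mathcal F-N\lambda u_0^4 .$$
The errors above total at most $C(\delta+\epsilon)(\mathbb E\mathcal F+Nm^4)+C_\delta\,o(1)Nm^4$. Let
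$$E_*=\tfrac g2\operatorname{tr}\Omega+\mathbb ER(Z)-N\lambda u_0^4 .$$
Since $\delta$ is arbitrary, (C1) becomes
$$\langle H\rangle\ge E_*+\tfrac12\mathbb E\mathcal F-o(1)Nm^4.\tag{C4}$$

*Upper bound.* Take as trial state the ground state of $H_\Omega$ shifted uniformly by $u_0$, and use the upper bound in (5). The terms with even $n$ contribute $O(Ng^2)$. In (C2) every term containing $\bar Z$ has zero mean. Hence $E_0\le E_*+o(1)Nm^4$, and (C4) gives
$$\langle H\rangle-E_0\ge\tfrac12\mathbb E\mathcal F-o(1)Nm^4.\tag{C5}$$

*Passing to cells.* For one cell, let $\mathcal F_I$ be the sum over its bonds of $(\nabla u)_j^2+(\bar u_j^2-u_0^2)^2$, with $n=1$. For disjoint cells, $\sum_I\mathcal F_I\le C\mathcal F$.

Some bond of the cell has $(|\bar u_j|-u_0)^2\le\mathcal F_I/(Lu_0^2)$, and $u$ varies over the cell by at most $(2L\mathcal F_I)^{1/2}$. Therefore
$$\min_\pm\max_{j\in\rm cell}|u_j\mp u_0|^2\le C\mathcal F_I/m .$$
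By the estimate (C3), which holds also for $Z$, block averages of $Z$ have variance $O(g)$. It follows that $m^3\langle\mathcal D_I\rangle\le C\,\mathbb E\mathcal F_I+C\rho m^3$. There are at most $CNm$ cells, so summing and using (C5) proves the lemma. ∎
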